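\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CW}{\mathcal W}
\newcommand{\CB}{\mathcal B}
\newcommand{\ST}{\mathscr T}
\newcommand{\SX}{\mathscr X}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel functions for $\GL_n(\BF)$]{Bessel Functions for $\GL_n$ over an Archimedean Field:\\ Kernel Formulae and a Weber--Schafheitlin Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
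We express the Bessel function of a generic unitary representation of $\GL_n(\BR)$ or $\GL_n(\BC)$ through fundamental Bessel kernels, for every $n$. For tempered representations we prove the kernel formula in the Kirillov model and the unitarity of the Bessel transform, and we evaluate the Mellin transform of a product of two Bessel functions by Rankin--Selberg gamma factors.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This article concerns the \textit{Bessel function} $\CJ_\pi$ of a generic representation $\pi$ of $\GL_n(\BF)$, with $\BF=\BR$ or $\BC$. It belongs to the long Weyl element in the Kuznetsov formula and has $n-1$ variables modulo the centre. The \textit{fundamental Bessel kernels} $J_\Pi$ of Qi \cite{Q1} belong to the Vorono\"i formula and have one variable. For $n=2$ the two are essentially the same \cite[\S 10]{Q1}. For $n=3$, Qi derived formally an expression of the former by the latter (\cite[\S 3.2]{Q3}, as reported in \cite[\S 1.2]{Q1}), and he suggested in \cite{Q2} that fundamental kernels are the building blocks of Bessel functions in general. We prove that they are, in every rank.

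\subsection{Analytic theory}

For a diagonal matrix $a$ put $j_\pi(a)=\delta(a)^{-1/2}\CJ_\pi(aw_n)$, where $\delta$ is the modulus character and $w_n$ the long Weyl element. Our first result (Theorems \ref{thm: weak} and \ref{thm: mean}) is the connection formula
\begin{equation}\label{eq: main1}
j_\pi(1,a)=\int_{\SX_{n-1}}\omega_\sigma(-1)^{n-1}\,
J_{\pi\times\wt\sigma}\bigg(\frac{(-1)^{n(n-1)/2}}{\det a}\bigg)\, j_\sigma(a)\,d\mu^\flat(\sigma).
\end{equation}
The integral runs over the tempered dual of $\GL_{n-1}(\BF)$ modulo twists, with its Plancherel measure. The formula holds weakly for every generic unitary $\pi$, and converges in mean square for tempered $\pi$. By iteration it builds $\CJ_\pi$ from fundamental kernels of ranks $k(k-1)$, $2\leq k\leq n$.

The second result (Theorem \ref{thm: WS}) is the evaluation, for tempered $\pi,\pi'$ and $0<\operatorname{Re}s<1/n$,
\begin{equation}\label{eq: main2}
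\int_{(\BF^\times)^{n-1}} j_\pi(1,a)\,\ov{j_{\pi'}(1,a)}\,\|\det a\|^{-s}d^\times a
=\omega_{\pi'}(-1)^{n-1}\frac{\gamma(1-s,\pi\times\wt\pi')}{\gamma(1-ns,\omega_\pi\ov\omega_{\pi'})}.
\end{equation}
For $n=2$ and $\BF=\BR$ this is a classical integral of Weber and Schafheitlin. In general it is the counterpart for Bessel functions of Stade's formula \cite{St} for Whittaker functions. It determines the exact exponent of decay of $j_\pi$ in mean square (Corollary \ref{cor: sharp}).

Bessel functions for $\GL_n(\BR)$ are the subject of a series of conjectures of Buttcane \cite{Bu2}, who treated $n=3$ and $n=4$ in \cite{Bu1,Bu3}. For tempered principal series of $\GL_n(\BR)$, D. Kim \cite{Ki} has made sense of the oscillatory and Mellin--Barnes integrals proposed by Buttcane, and identified them with the Kuznetsov kernels whenever the latter admit a Whittaker integral representation. We use neither these integrals nor differential equations, and we treat both fields together.

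\subsection{Representation theory}

For tempered $\pi$ and every Whittaker function $W$ of $\pi$, we prove the \textit{kernel formula} (Theorem \ref{thm: kernel})
\begin{equation}\label{eq: main3}
W(g)=\int_{N_{n-1}\bs\GL_{n-1}(\BF)}\CJ_\pi\left(g\begin{pmatrix}h^{-1}&\\&1\end{pmatrix}\right)W\begin{pmatrix}h&\\&1\end{pmatrix}dh .
\end{equation}
The integral converges absolutely whenever the lower left minor of $g$ of order $n-1$ is nonzero. This gives the action of the long Weyl element on the Kirillov model. We also prove that the Bessel transform is a unitary operator \textit{onto} $L^2$ of the tempered dual (Theorem \ref{thm: Plancherel}).

For $n=2$ the kernel formula is due to Cogdell and Piatetski-Shapiro \cite{CPS} over $\BR$ (see also \cite{BM}) and to Qi \cite{Q1} over $\BC$. Over a $p$-adic field, Chai proved it for supercuspidal representations \cite{Ch1} and in a weak form in general \cite{Ch2}. The inversion of the Bessel transform in rank two goes back to Kontorovich, Lebedev and Kuznetsov over $\BR$, and to Bruggeman and Motohashi \cite{BrM} over $\BC$. For $\GL_3(\BR)$ see \cite{Bu1}. As an auxiliary step we need the local integrability of $\CJ_\pi$, and we include a proof. The $p$-adic version of that question is studied in \cite{Mi,CCL}.

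\subsection{Method and outline}

The starting point is Qi's: combine the $\GL_n\times\GL_{n-1}$ functional equation with the Plancherel formula for $\GL_{n-1}$. A recursion of the same shape is known for Whittaker functions \cite{KL}. The difficulty is convergence, since on the central line the gamma factor has modulus one. We move off that line, where the $\GL_n\times\GL_n$ functional equation computes the $L^2$-norm of the gamma factor exactly. This norm is bounded independently of $\pi$, and so an induction on $n$ becomes possible.

In \S\ref{sec: prelim} we collect the known results to be used. In \S\ref{sec: transform} we show that the Bessel transform is an isometry. The weak form of \eqref{eq: main1} is proven in \S\ref{sec: connection}, and the norm is computed in \S\ref{sec: Barnes}. The induction is carried out in \S\ref{sec: bounds}, and the three formulae above are completed in \S\ref{sec: formulae}.

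For non-tempered $\pi$ we obtain only the weak form of \eqref{eq: main1}. We do not prove pointwise convergence of \eqref{eq: main1}, and we do not treat the smaller Bruhat cells.

\section{Notations and preliminaries}\label{sec: prelim}

\subsection{General notations}

\begin{itemize}
\item[-] On $\BR$ let $\|x\|=|x|$ and $\psi(x)=e^{2\pi ix}$. On $\BC$ let $\|z\|=|z|^2$ and $\psi(z)=e^{2\pi i(z+\bar z)}$. The measure $dx$ is self-dual, $d^\times x=dx/\|x\|$, and $d\chi$ is the dual measure on the unitary characters of $\BF^\times$.
\item[-] Put $G_n=\GL_n(\BF)$. Let $N_n$ and $A_n$ be its upper unipotent and diagonal subgroups, and $w_n$ the antidiagonal permutation matrix. On $N_n$ put $\psi(u)=\psi(\sum u_{i,i+1})$. The big cell is $\Omega_n=N_nA_nw_nN_n$.
\item[-] We embed $G_{n-1}$ in $G_n$ by $h\mapsto\diag(h,1)$. The matrices with last row $e_n=(0,\dots,0,1)$ form the group $P_n=G_{n-1}U_n$, and we identify its unipotent radical $U_n$ with the column vectors $\BF^{n-1}$. For $x\in G_{n-1}$ put $\iota(x)=\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)\in G_n$.
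\item[-] Right translation is denoted by $R(g)$, and $x^+=\max\{x,0\}$, $x^-=(-x)^+$ for real $x$.
\item[-] For $a\in A_n$ put $\delta(a)=\prod_{i<j}\|a_i/a_j\|$ and
\[
\lambda_r(a)=\log\|a_1\cdots a_r\|-\frac rn\log\|\det a\|,\qquad 1\leq r<n.
\]
Let $\lambda^\pm(a)=\max_r\lambda_r(a)^\pm$, which is $0$ if $n=1$. Let $B(t)$ be the box of those $a\in A_n$ with $\big|\log\|a_i/t_i\|\big|\leq1$ for all $i$.
\item[-] For a function $T$ on $\Omega_n$ put $T^\circ(a)=\delta(a)^{-1/2}T(aw_n)$.
\end{itemize}

\subsection{Measures}

We take $dg=\|\det g\|^{-n}\prod dg_{ij}$, $du=\prod du_{ij}$, $d^\times a=\prod d^\times a_i$, and quotient measures. For a nonzero row vector $v$ let $g_v\in G_n$ have last row $v$. Then
\begin{align}
\int_{N_n\bs G_n}\Phi(g)\,dg&=\int_{A_n}\int_{N_n}\Phi(aw_nu)\,\delta(a)^{-1}du\,d^\times a\label{eq: Bruhat}\\
&=\int_{\BF^n}\int_{N_{n-1}\bs G_{n-1}}\Phi(hg_v)\,\|\det hg_v\|^{-1}dh\,dv.\label{eq: mirabolic}
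\end{align}

\begin{lem}\label{lem: majorant}
Let $T$ be a measurable function on $G_n$ with $|T|$ bi-invariant under $N_n$.

{\rm(1).} For real $\nu_1>\dots>\nu_n$ define $\Xi_\nu(uak)=\delta(a)^{1/2}\prod\|a_i\|^{\nu_i}$ by the Iwasawa decomposition. There is a finite constant $c(\nu)$ such that
\[
\int_{N_n\bs G_n}|T|\,\Xi_\nu\,dg=c(\nu)\int_{A_n}|T^\circ(a)|\prod\|a_i\|^{\nu_i}d^\times a.
\]

{\rm(2).} Let $\eta>0$, and suppose that $\int_{B(t)}|T^\circ|\leq D\exp(\lambda^-(t)-\eta\lambda^+(t))$ for all $t\in A_n$. Then $\int_C|T|\,dg\ll_{C,\eta}D$ for every compact $C\subset G_n$.
\end{lem}

\begin{proof}
(1) follows from \eqref{eq: Bruhat}. Here $c(\nu)=\int_{N_n}\Xi_\nu(w_nu)du$ is the convergent integral of Gindikin and Karpelevich.

For (2), note that the lower left minor of $uaw_nu'$ of order $k$ is $\pm a_{n-k+1}\cdots a_n$. Hence $\lambda^-(a)$ and $\big|\log\|\det a\|\big|$ are bounded if $N_naw_nN_n$ meets $C$. Apply (1) to the restriction of $T$ to these double cosets, with $\nu_i=\epsilon\big(\frac{n+1}2-i\big)$. Then $\prod\|a_i\|^{\nu_i}\leq e^{n\epsilon\lambda^+(a)}$, and the sum over boxes converges when $n\epsilon<\eta$.
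\end{proof}

\subsection{Whittaker and Kirillov models}

Let $\pi$ be an irreducible generic unitary representation of $G_n$. Denote by $\omega_\pi$ its central character and by $\CW(\pi)$ the $\psi$-Whittaker model of its smooth vectors. The inner product
\[
\langle W,W'\rangle=\int_{N_{n-1}\bs G_{n-1}}W(h)\ov{W'(h)}\,dh
\]
is $G_n$-invariant, and restriction identifies the completion of $\CW(\pi)$ with $L^2(N_n\bs P_n,\psi)$ \cite{JS,Ba2}. For $n=1$ we understand $\langle W,W'\rangle=W(1)\ov{W'(1)}$. Every function in $C_c^\infty(N_{n-1}\bs G_{n-1},\psi)$ is the restriction of some $W\in\CW(\pi)$ \cite{J2,Ke}. There is $0\leq\theta<\frac12$, equal to $0$ for tempered $\pi$, such that for all $\epsilon,A>0$
\begin{equation}\label{eq: gauge}
W(ak)\ll\delta(a)^{1/2}\prod_i\max\{\|a_i\|,\|a_i\|^{-1}\}^{\theta+\epsilon}\prod_{i<n}(1+\|a_i/a_{i+1}\|)^{-A},
\end{equation}
uniformly for $k$ in a compact set (see \cite{J1}).

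\subsection{The Whittaker--Plancherel theorem}

Let $\ST_n$ be the tempered dual of $G_n$. Let $\mathscr C_n$ be the space of smooth functions on $G_n$ with $\varphi(ug)=\psi(u)\varphi(g)$, all of whose right derivatives at $ak$ are $O\big(\delta(a)^{1/2}(1+\sum|\log\|a_i\||)^{-A}\big)$ for every $A$. For $\varphi\in\mathscr C_n$ and $\sigma\in\ST_n$ there is a vector $\varphi_\sigma\in\CW(\sigma)$ such that
\[
\langle\varphi_\sigma,W\rangle=\int_{N_n\bs G_n}\varphi\ov W\,dg,\qquad W\in\CW(\sigma).
\]
For the Plancherel measure $\mu$ on $\ST_n$, the map $\varphi\mapsto(\varphi_\sigma)$ extends to a unitary isomorphism
\begin{equation}\label{eq: WP}
L^2(N_n\bs G_n,\psi)\cong\int^\oplus_{\ST_n}\sigma\,d\mu(\sigma).
\end{equation}
See \cite[Chapter 15]{Wa} and, for this normalization, \cite[\S 2.14]{BP}. The measure $\mu$ is invariant under twisting, and the stabilizers are finite. We choose a Borel set $\SX_n\subset\ST_n$ of representatives modulo twists, and define a measure $\mu^\flat$ on it by
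\[
\int_{\ST_n}\Phi\,d\mu=\int_{\SX_n}\int\Phi(\sigma\otimes\chi)\,d\chi\,d\mu^\flat(\sigma).
\]

\subsection{Gamma factors}

We normalize gamma factors, with respect to $\psi$, as in \cite{Co} and \cite[\S 9]{Q1}. The functional equations below are those of Jacquet and Shalika; see \cite{Co,J1}. Let $n\geq2$, and put $\wt W(g)=W(w_n{}^tg^{-1})$.

\subsubsection{The case $\GL_n\times\GL_{n-1}$}
For $0\leq b<\frac12-\theta$ and $\sigma\in\ST_{n-1}$ define
\[
M_{\pi,b}(\sigma)=\omega_\sigma(-1)^{n-1}\gamma(\tfrac12+b,\pi\times\wt\sigma).
\]
Since $\pi$ is unitary, $|M_{\pi,0}|=1$. By \eqref{eq: gauge}, the functions $\|\det x\|^bW(x)$ and $\|\det x\|^bW(\iota(x))$ on $G_{n-1}$ lie in $\mathscr C_{n-1}$. We have $\wt W(h)=W(\iota(w_{n-1}{}^th^{-1}))$, so the functional equation reads
\begin{equation}\label{eq: FE1}
\big(\|\det\|^b\,W\circ\iota\big)_\sigma=M_{\pi,b}(\sigma)\,\big(\|\det\|^b\,W|_{G_{n-1}}\big)_\sigma .
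\end{equation}

\subsubsection{The case $\GL_n\times\GL_n$}
Let $\pi,\pi'$ be tempered, $W\in\CW(\pi)$, $W'\in\CW(\pi')$ and $\omega=\omega_\pi\ov\omega_{\pi'}$. For $s>0$ put
\[
Z_s(v)=\int_{N_{n-1}\bs G_{n-1}}(W\ov{W'})(hg_v)\,\|\det hg_v\|^{s-1}dh,
\]
and define $\wt Z_s$ in the same way from $\wt W,\wt W'$. Both are continuous on $\BF^n\smallsetminus\{0\}$ by \eqref{eq: gauge}, and
\[
Z_s(zv)=\omega(z)\|z\|^{n(s-1)}Z_s(v),\qquad \wt Z_s(zv)=\ov\omega(z)\|z\|^{n(s-1)}\wt Z_s(v).
\]
Let $\Phi$ be a Schwartz function on $\BF^n$ and $\widehat\Phi(v)=\int\Phi(x)\psi(x\,{}^tv)dx$. In view of \eqref{eq: mirabolic}, the functional equation for $0<s<1$ reads
\begin{equation}\label{eq: FE2}
\int\wt Z_s\,\widehat\Phi\,dv=\omega_{\pi'}(-1)^{n-1}\gamma(1-s,\pi\times\wt\pi')\int Z_{1-s}\,\Phi\,dv .
\end{equation}

\subsubsection{Stirling's formula}
Let $\Pi$ be tempered, and write the restriction of its Langlands parameter to $\BC^\times$ as $\bigoplus z^{p_i}\bar z^{q_i}$. Put
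\[
C(\Pi)=\prod_i(1+|p_i|)^{[\BF:\BR]},\qquad Q(\Pi)=1+\max_{i,j}|p_i-p_j|.
\]
The size $Q$ is invariant under twisting. For fixed $0\leq b<\frac12$ and fixed rank, Stirling's formula gives
\begin{equation}\label{eq: Stirling}
|\gamma(\tfrac12+b,\Pi)|\asymp C(\Pi)^{-b}.
\end{equation}
Here $\pi\times\wt\sigma$ is regarded as the representation whose parameter is the tensor product. For tempered $\pi$ and $\sigma$ the triangle inequality gives
\begin{equation}\label{eq: Q<C}
Q(\sigma)\leq C(\pi\times\wt\sigma).
\end{equation}

\subsubsection{Fundamental Bessel kernels}
The kernel $J_\Pi$ of \cite[\S\S 4, 9]{Q1} is a real analytic function on $\BF^\times$. Apply Mellin inversion to the identities which define the Hankel transform of a function in $C_c^\infty(\BF^\times)$. This shows that, as distributions,
\begin{equation}\label{eq: fundamental}
\|y\|^sJ_\Pi(y)=\int\gamma(1-s,\Pi\otimes\chi)\chi(y)\,d\chi
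\end{equation}
for real $s$ to the right of all the poles. For $\Pi=\pi\times\wt\sigma$ with $\sigma$ tempered, any $s>\theta$ is allowed.

\section{Bessel functions and the Bessel transform}\label{sec: transform}

\subsection{The Bessel function $\CJ_\pi$}

For $f\in C_c^\infty(G_n)$ define $f_\pi\in\CW(\pi)$ by $\langle f_\pi,W\rangle=\int_{G_n}f\ov W$. If $\pi$ is tempered, then $f_\pi=(\varphi_f)_\pi$, where
\[
\varphi_f(g)=\int_{N_n}f(ug)\ov{\psi(u)}\,du.
\]
The Bessel distribution $\CJ_\pi$ is the generalized function on $G_n$ defined by
\begin{equation}\label{eq: def J}
f_\pi(g)=\int_{G_n}\CJ_\pi(gx^{-1})f(x)\,dx.
\end{equation}
Put $(f'*f^*)(g)=\int f'(gx)\ov{f(x)}dx$. Then
\begin{equation}\label{eq: positive}
\langle f_\pi,f'_\pi\rangle=\int_{G_n}\CJ_\pi\,\ov{f'*f^*}\,dg .
\end{equation}
This form is Hermitian, so $\CJ_\pi(g^{-1})=\ov{\CJ_\pi(g)}$. It follows that
\[
\CJ_\pi(zugu')=\omega_\pi(z)\psi(u)\psi(u')\CJ_\pi(g),\qquad \CJ_{\pi\otimes\chi}=\chi(\det)\,\CJ_\pi ,
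\]
for central $z$ and $u,u'\in N_n$. By \cite{Ba1}, $\CJ_\pi$ is a real analytic function on $\Omega_n$. We put $j_\pi=\CJ_\pi^\circ$.

\subsection{The Bessel transform $\CB$}

For $f\in C_c^\infty(G_n)$ define functions on $\ST_n$ and $A_n$ by
\[
f^\natural(\sigma)=f_\sigma(1)=\int_{G_n}f\,\ov{\CJ_\sigma}\,dg,\qquad
O_f(a)=\delta(a)^{-1/2}\int_{N_n}\varphi_f(aw_nu)\ov{\psi(u)}\,du .
\]
The entries of $u$ are quotients of minors in the bottom rows of $aw_nu$ by lower left minors. So the last integrand is compactly supported, locally uniformly in $a$.

The next lemma is a vector-valued form of \cite[Lemma 4.4]{LM}.

\begin{lem}\label{lem: LM}
Let $\mathfrak M$ be a Hilbert space, and $V,V'$ smooth vectors in $L^2(N_n\bs P_n,\psi;\mathfrak M)$. If $\langle R(u)V,V'\rangle$ is compactly supported on $N_n$, then
\[
\int_{N_n}\langle R(u)V,V'\rangle\,\ov{\psi(u)}\,du=\langle V(1),V'(1)\rangle_{\mathfrak M}.
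\]
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\geq2$, $g\in G_{n-1}$ and $p\in P_{n-1}$, put $V_g(p)=\|\det pg\|^{-1/2}V(pg)$. By \eqref{eq: mirabolic}, our space is unitarily induced, as a representation of $G_{n-1}$, from $L^2(N_{n-1}\bs P_{n-1},\psi;\mathfrak M)$. Hence $V_g$ is a smooth vector of the latter space and depends continuously on $g$ \cite{Po}. For $u\in U_n$,
\[
\langle R(u)V,V'\rangle=\int_{\BF^{n-1}}\psi(vu)\,\langle V_{g_v},V'_{g_v}\rangle\,dv .
\]
Fourier inversion at $v=e_{n-1}$ gives
\[
\int_{U_n}\langle R(u)V,V'\rangle\,\ov{\psi(u)}\,du=\langle V_1,V'_1\rangle .
\]
Replace $V$ by $R(u_1)V$ with $u_1\in N_{n-1}$. We see that $\langle R(u_1)V_1,V_1'\rangle$ is compactly supported, and the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop: isometry}
The map $f\mapsto f^\natural$ is continuous from $C_c^\infty(G_n)$ to $L^2(\ST_n,\mu)$. For $f\in C_c^\infty(G_n)$ and $f'\in C_c^\infty(\Omega_n)$,
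\[
\int_{\ST_n}f^\natural\,\ov{f'^\natural}\,d\mu=\int_{A_n}O_f\,\ov{O_{f'}}\,d^\times a.
\]
\end{prop}

\begin{proof}
Put $V(p)=(f_\sigma(p))_\sigma$, and define $V'$ likewise. By \eqref{eq: WP}, these are smooth vectors in $L^2(N_n\bs P_n,\psi;\mathfrak M)$ with $\mathfrak M=L^2(\ST_n,\mu)$. Sobolev's inequality on $P_n$ does not depend on $\sigma$. Integrating it over $\sigma$ gives the first assertion, and shows that $V(1)=f^\natural$. Moreover,
\[
\langle R(u)V,V'\rangle=\int_{G_n}\varphi_f(gu)\,\ov{f'(g)}\,dg .
\]
This is compactly supported in $u\in N_n$, because $f'$ is supported in $\Omega_n$. By \eqref{eq: Bruhat}, its integral against $\ov\psi$ is $\int O_f\ov{O_{f'}}$. Now apply Lemma \ref{lem: LM}.
\end{proof}

Every $\xi\in C_c^\infty(A_n)$ equals $O_f$ for some $f\in C_c^\infty(\Omega_n)$. Therefore the \textit{Bessel transform}
\[
\CB\xi(\sigma)=\int_{A_n}\xi(a)\,\ov{j_\sigma(a)}\,d^\times a
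\]
extends to an isometry $\CB:L^2(A_n)\to L^2(\ST_n,\mu)$, and
\begin{equation}\label{eq: B*f}
\CB^*f^\natural=O_f\qquad\text{for all }f\in C_c^\infty(G_n).
\end{equation}
For $M\in L^2(\ST_n,\mu)$ define the generalized function $\CJ_M=\int M(\sigma)\CJ_\sigma\,d\mu(\sigma)$ by $\int f\,\ov{\CJ_M}=\langle f^\natural,M\rangle$. On $\Omega_n$ it is a function, and
\begin{equation}\label{eq: contraction}
\CJ_M^\circ=\CB^*M,\qquad \|\CJ_M^\circ\|_2\leq\|M\|_2 .
\end{equation}

\section{The connection formula for $\CJ_\pi$}\label{sec: connection}

Let $n\geq2$, and let $\pi$ be generic and unitary. Denote by $\Omega'_n\supset\Omega_n$ the set of matrices whose lower left minor of order $n-1$ is nonzero. Each of them is uniquely a product $zu'\iota(x)u$, with $z$ central, $u'\in N_n$ differing from the identity only in its first row, $x\in G_{n-1}$ and $u\in U_n$. By equivariance there is a generalized function $S_\pi$ on $G_{n-1}$ such that
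\[
\CJ_\pi(zu'\iota(x)u)=\omega_\pi(z)\psi(u')\psi(u)S_\pi(x).
\]
Since $\iota(aw_{n-1})=\diag(1,a)w_n$, we have
\begin{equation}\label{eq: S and j}
S_\pi^\circ(a)=\|\det a\|^{-1/2}j_\pi(1,a),\qquad a\in A_{n-1}.
\end{equation}

\begin{lem}\label{lem: reproducing}
Let $f\in C_c^\infty(G_{n-1})$, and let $W\in\CW(\pi)$ restrict to $\varphi_f$ on $G_{n-1}$. Then, as generalized functions on $G_n$,
\[
W(g)=\int_{G_{n-1}}\CJ_\pi(gh^{-1})f(h)\,dh .
\]
In particular, $W\circ\iota=S_\pi*f$.
\end{lem}

\begin{proof}
For $F\in C_c^\infty(G_n)$ we have
\[
\int_{G_n}W\ov F\,dg=\langle W,F_\pi\rangle=\int_{G_{n-1}}f\,\ov{F_\pi}\,dh.
\]
Insert \eqref{eq: def J} and use the symmetry of $\CJ_\pi$. This proves the first assertion. On $\Omega_n'$ it reads
\[
W(\iota(x)u)=\int S_\pi(xh^{-1})\psi(huh^{-1})f(h)\,dh.
\]
Both sides are smooth in $(x,u)$, so we may set $u=1$.
\end{proof}

\begin{thm}\label{thm: weak}
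Let $\pi$ be a generic unitary representation of $G_n$. Then
\[
S_\pi(x)=\|\det x\|^{-1/2}\int_{\SX_{n-1}}\omega_\sigma(-1)^{n-1}J_{\pi\times\wt\sigma}\bigg(\frac{(-1)^{n-1}}{\det x}\bigg)\CJ_\sigma(x)\,d\mu^\flat(\sigma).
\]
The integral converges absolutely after its integrand is paired with any function in $C_c^\infty(G_{n-1})$. In the same sense,
\begin{equation}\label{eq: S = JM}
\|\det\|^bS_\pi=\int_{\ST_{n-1}}M_{\pi,b}(\sigma)\,\CJ_\sigma\,d\mu(\sigma)
\end{equation}
for $b=0$, and for all $0\leq b<\frac12$ if $\pi$ is tempered.
\end{thm}

\begin{proof}
In the stated cases $M_{\pi,b}$ is bounded, by \eqref{eq: Stirling} if $b>0$. Put $T=\|\det\|^bS_\pi$. By Lemma \ref{lem: reproducing}, $T*f=\|\det\|^b\,W\circ\iota$, where $W$ restricts to $\|\det\|^{-b}\varphi_f$. So \eqref{eq: FE1} gives $(T*f)_\sigma=M_{\pi,b}(\sigma)f_\sigma$. By \eqref{eq: WP},
\[
\int T\,\ov{f'*f^*}\,dx=\int M_{\pi,b}(\sigma)\,\langle f_\sigma,f'_\sigma\rangle\,d\mu(\sigma),
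\]
and the right hand side converges absolutely. The functions $f'*f^*$ span $C_c^\infty(G_{n-1})$ by the theorem of Dixmier and Malliavin. In view of \eqref{eq: positive}, this proves \eqref{eq: S = JM}.

We now integrate over the twists of a fixed $\sigma$. The push-forward under $\det$ of $\CJ_\sigma$ times a test function lies in $C_c^\infty(\BF^\times)$, since $\CJ_\sigma$ transforms by a character under the centre. Also
\[
M_{\pi,b}(\sigma\otimes\chi)=\omega_\sigma(-1)^{n-1}\chi(-1)^{n-1}\gamma(\tfrac12+b,\pi\times\wt\sigma\otimes\chi^{-1}).
\]
Thus \eqref{eq: fundamental}, with $s=\frac12-b$, yields the identity of distributions
\begin{equation}\label{eq: twist}
\int M_{\pi,b}(\sigma\otimes\chi)\chi(y)\,d\chi=\omega_\sigma(-1)^{n-1}\|y\|^{b-\frac12}J_{\pi\times\wt\sigma}\big((-1)^{n-1}/y\big).
\end{equation}
Insert this into \eqref{eq: S = JM} with $y=\det x$.
\end{proof}

Restricting to $\Omega_{n-1}$ and using \eqref{eq: S and j}, we obtain \eqref{eq: main1} in the weak sense.

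\section{A Mellin--Barnes integral over the tempered dual}\label{sec: Barnes}

For principal series over $\BC$, Proposition \ref{prop: Barnes} below is the complex form of Gustafson's integral \cite{Gu}, due to Derkachov and Manashov \cite{DM}. We deduce it for all tempered representations from the two functional equations.

\begin{lem}\label{lem: orthogonality}
For a column vector $u\in\BF^m$ put $\psi_u(g)=\psi(e_mgu)$. For every $\sigma\in\ST_m$ and $\varphi\in C_c^\infty(N_m\bs G_m,\psi)$,
\[
\int_{\BF^m}\|(\psi_u\varphi)_\sigma\|^2du=\int_{N_m\bs G_m}|\varphi(g)|^2\,\|\det g\|^{-1}dg.
\]
\end{lem}

\begin{proof}
Put $\varphi^v(p)=\|\det pg_v\|^{-1}\varphi(pg_v)$ for $p\in P_m$. By \eqref{eq: mirabolic},
\[
\langle(\psi_u\varphi)_\sigma,W\rangle=\int_{\BF^m}\psi(vu)\,\langle\varphi^v,R(g_v)W\rangle\,dv .
\]
Let $W$ run through an orthonormal basis of $\sigma$. For each $v$, the vectors $R(g_v)W$ form an orthonormal basis of $L^2(N_m\bs P_m,\psi)$. By Parseval's identity in $u$, and then in $W$, the left hand side equals $\int\|\varphi^v\|^2dv$. Now use \eqref{eq: mirabolic} again.
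\end{proof}

\begin{prop}\label{prop: Barnes}
Let $n\geq2$, $\pi,\pi'\in\ST_n$, $0<s<1/n$ and $b=\frac12(1-s)$. Then $M_{\pi,b}\in L^2(\ST_{n-1},\mu)$, and
\[
\int_{\ST_{n-1}}M_{\pi,b}\,\ov{M_{\pi',b}}\,d\mu=\omega_{\pi'}(-1)^{n-1}\frac{\gamma(1-s,\pi\times\wt\pi')}{\gamma(1-ns,\omega_\pi\ov\omega_{\pi'})}.
\]
In particular, $\|M_{\pi,b}\|_2\ll_{n,s}1$ uniformly in $\pi$.
\end{prop}

\begin{proof}
Fix a nonzero $\varphi\in C_c^\infty(N_{n-1}\bs G_{n-1},\psi)$. Let $W\in\CW(\pi)$ and $W'\in\CW(\pi')$ both restrict to $\varphi$. Consider
\[
I=\int_{\BF^{n-1}}\wt Z_s(v',1)\,dv'.
\]
It converges absolutely, by homogeneity, because $n(1-s)>n-1$. We compute it in two ways.

For $u\in U_n$, the matrix ${}^tu^{-1}$ has last row $(-{}^tu,1)$, and $\wt W(h\,{}^tu^{-1})=W(\iota(x)u)$ with $x=w_{n-1}{}^th^{-1}$. Therefore
\[
\wt Z_s(-{}^tu,1)=\int_{N_{n-1}\bs G_{n-1}}(W\ov{W'})(\iota(x)u)\,\|\det x\|^{2b}dx .
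\]
The vectors $R(u)W$ and $R(u)W'$ restrict to $\psi_u\varphi$. By \eqref{eq: WP} and \eqref{eq: FE1}, the last integral equals
\[
\int M_{\pi,b}(\sigma)\,\ov{M_{\pi',b}(\sigma)}\;\big\|(\psi_u\|\det\|^b\varphi)_\sigma\big\|^2d\mu(\sigma).
\]
Integrate over $u$. Lemma \ref{lem: orthogonality} gives
\begin{equation}\label{eq: I1}
I=Z_{1-s}(e_n)\int M_{\pi,b}\,\ov{M_{\pi',b}}\,d\mu,\qquad Z_{1-s}(e_n)=\int|\varphi|^2\|\det\|^{-s}>0 .
\end{equation}
When $\pi=\pi'$ the interchange is justified by positivity, and it proves that $M_{\pi,b}\in L^2$. The general case then follows from the Cauchy--Schwarz inequality.

Next take $\Phi(v',z)=\Phi_1(v')\Phi_2(z)$ in \eqref{eq: FE2}, with $\Phi_2\in C_c^\infty(\BF^\times)$, and let $\Phi_1$ run through an approximate identity at $0$. Then $\widehat\Phi_1\to1$ boundedly. By homogeneity and dominated convergence,
\begin{align*}
&I\int\widehat\Phi_2(z)\,\ov\omega(z)\|z\|^{ns}d^\times z\\
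&\qquad=\omega_{\pi'}(-1)^{n-1}\gamma(1-s,\pi\times\wt\pi')\,Z_{1-s}(e_n)\int\Phi_2(z)\,\omega(z)\|z\|^{1-ns}d^\times z .
\end{align*}
By Tate's functional equation, the integral on the left is $\gamma(1-ns,\omega)$ times that on the right. Comparison with \eqref{eq: I1} proves the formula. Finally, \eqref{eq: Stirling} gives $\|M_{\pi,b}\|_2^2\asymp C(\pi\times\wt\pi)^{s-1/2}\leq1$.
\end{proof}

\begin{cor}\label{cor: weights}
{\rm(1).} Let $s,\kappa>0$ with $s+2\kappa<1/n$, and $b=\frac12(1-s)$. Then $\|Q^\kappa M_{\pi,b}\|_2\ll1$ uniformly in $\pi\in\ST_n$.

{\rm(2).} There is $A=A(m)$ such that $\mu^\flat\{\sigma\in\SX_m:Q(\sigma)\leq R\}\ll R^A$ for $R\geq1$.
\end{cor}

\begin{proof}
By \eqref{eq: Stirling} and \eqref{eq: Q<C} we have $Q^\kappa|M_{\pi,b}|\ll|M_{\pi,b-\kappa}|$, whence (1). For (2), take $n=m+1$ and a representation $\pi$ with all $p_i=0$. Proposition \ref{prop: Barnes} shows that $\int C(\sigma)^{-n}d\mu(\sigma)<\infty$. If $Q(\sigma)\leq R$, then $C(\sigma\otimes\chi)\ll R^{2m}$ for all $\chi$ in a set of measure $\gg1$. This proves (2).
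\end{proof}

\section{Bounds for $j_\pi$ and the Bessel--Plancherel formula}\label{sec: bounds}

\subsection{The induction}

\begin{prop}\label{prop: bound}
Let $n\geq1$ and $\pi\in\ST_n$.

{\rm(1).} For every $\epsilon>0$ there is $\eta>0$ such that
\[
\int_{B(t)}|j_\pi(a)|\,d^\times a\ll\exp\big(\epsilon\lambda^-(t)-\eta\lambda^+(t)\big),\qquad t\in A_n.
\]
Both $\eta$ and the implied constant depend only on $n$ and $\epsilon$.

{\rm(2).} $\CJ_\pi$ is a locally integrable function on $G_n$.
\end{prop}

This is trivial for $n=1$, where $\CJ_\pi=\pi$. The inductive step rests on the following lemma.

\begin{lem}\label{lem: packets}
Assume Proposition {\rm\ref{prop: bound}} in rank $m$. For every $\kappa>0$ there is $\eta>0$ with the following property. If $Q^\kappa M\in L^2(\ST_m,\mu)$, then $\CJ_M$ is a locally integrable function on $G_m$, and
\[
\int_{B(t)}|\CJ_M^\circ|\,d^\times a\ll\|Q^\kappa M\|_2\exp\big(\lambda^-(t)-\eta\lambda^+(t)\big).
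\]
\end{lem}

\begin{proof}
First let $M$ be supported in $\{Q\leq R\}$. Denote by $\check M_\sigma(y)=\int M(\sigma\otimes\chi)\chi(y)d\chi$ its Fourier transform along the twists, so that $\int\|\check M_\sigma\|_2^2\,d\mu^\flat=\|M\|_2^2$. We claim that $\CJ_M$ is the function
\begin{equation}\label{eq: packet}
\CJ_M(x)=\int_{\SX_m}\check M_\sigma(\det x)\,\CJ_\sigma(x)\,d\mu^\flat(\sigma).
\end{equation}
By the assumption and Lemma \ref{lem: majorant} (2), the $\CJ_\sigma$ are bounded in $L^1$ on compact sets. So the claim follows from Fubini's theorem if $M$ is bounded and compactly supported.

The function $|j_\sigma|$ is invariant under the centre. Averaging first over a compact piece of the centre, we find $\eta_0>0$ such that
\[
\int_{B(t)}|\check M_\sigma(\det aw_m)\,j_\sigma(a)|\,d^\times a\ll\|\check M_\sigma\|_2\exp\big(\lambda^-(t)-\eta_0\lambda^+(t)\big).
\]
The Cauchy--Schwarz inequality and Corollary \ref{cor: weights} (2) bound the integral of this over $\sigma$, and give
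\begin{equation}\label{eq: low}
\int_{B(t)}|\CJ_M^\circ|\ll R^A\|M\|_2\exp\big(\lambda^-(t)-\eta_0\lambda^+(t)\big).
\end{equation}
By Lemma \ref{lem: majorant} (2) and density, \eqref{eq: packet} and \eqref{eq: low} hold for all $M\in L^2$ supported in $\{Q\leq R\}$. The integral in \eqref{eq: packet} converges absolutely almost everywhere.

For general $M$, let $M_R$ be its restriction to $\{R/2<Q\leq R\}$, with $R=1,2,4,\dots$. Besides \eqref{eq: low}, we have $\int_{B(t)}|\CJ_{M_R}^\circ|\ll\|M_R\|_2$ from \eqref{eq: contraction}. Take the geometric mean of these two bounds, giving \eqref{eq: low} the weight $\vartheta=\min\{1,\kappa/2A\}$. Since $\|M_R\|_2\ll R^{-\kappa}\|Q^\kappa M\|_2$, we obtain
\[
\int_{B(t)}|\CJ_{M_R}^\circ|\ll R^{-\kappa/2}\|Q^\kappa M\|_2\exp\big(\lambda^-(t)-\vartheta\eta_0\lambda^+(t)\big).
\]
This is summable over $R$. By Lemma \ref{lem: majorant} (2), $\sum_R\CJ_{M_R}$ converges in $L^1$ on compact sets. It also converges to $\CJ_M$ as a generalized function.
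\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bound}]
Let $n\geq2$ and assume the proposition in rank $m=n-1$. We may suppose that $\epsilon<\frac14$, and that $t=\diag(1,t')$. Write $\lambda_r,\lambda^\pm$ for the values at $t$, and $\lambda'_r,\lambda'^\pm$ for those at $t'\in A_m$. Then
\[
\|\det t'\|=e^{-n\lambda_1},\qquad \lambda'_r=\lambda_{r+1}-\Big(1-\frac rm\Big)\lambda_1,
\]
and hence
\begin{equation}\label{eq: lambdas}
\lambda'^-\leq\lambda^-+\lambda_1^+,\qquad \lambda'^+\geq\lambda^+-\lambda_1^+ .
\end{equation}

Put $s=2\epsilon/n$, $b=\frac12(1-s)$, $\kappa=1/8n$ and $M=M_{\pi,b}$. Corollary \ref{cor: weights} (1) gives $\|Q^\kappa M\|_2\ll1$. By \eqref{eq: S = JM} and \eqref{eq: S and j},
\begin{equation}\label{eq: j = B*M}
\CJ_M=\|\det\|^bS_\pi,\qquad \CJ_M^\circ(a)=\|\det a\|^{-s/2}j_\pi(1,a).
\end{equation}
Therefore \eqref{eq: contraction} and Lemma \ref{lem: packets} give, for some $\eta_1>0$,
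\[
\int_{B(t)}|j_\pi|\ll e^{-\epsilon\lambda_1}\min\big\{1,\exp(\lambda'^--\eta_1\lambda'^+)\big\}.
\]
Bound the minimum by the $\vartheta$-th power of its second entry, with $\vartheta=\epsilon/(1+\eta_1)$. By \eqref{eq: lambdas}, the resulting exponent is at most
\[
-\epsilon\lambda_1+\epsilon\lambda_1^++\vartheta\lambda^--\vartheta\eta_1\lambda^+\leq2\epsilon\lambda^--\vartheta\eta_1\lambda^+ .
\]
As $\epsilon$ is arbitrary, (1) is proven.

Let $T$ be the function $\CJ_\pi|_{\Omega_n}$, extended by zero. It is locally integrable on $G_n$, by (1) and Lemma \ref{lem: majorant} (2). By \eqref{eq: j = B*M} and Lemma \ref{lem: packets}, $S_\pi$ is locally integrable on $G_{n-1}$. Hence $\CJ_\pi=T$ on $\Omega'_n$. Now convolve $\CJ_\pi$ and $T$ on the right, along $G_{n-1}$, with $f\in C_c^\infty(G_{n-1})$. Both results are locally integrable functions, the first by Lemma \ref{lem: reproducing}. They agree on $\Omega'_n$, which is right $G_{n-1}$-invariant and has null complement. So they agree as generalized functions on $G_n$. Letting $f$ tend to the Dirac measure, we obtain $\CJ_\pi=T$.
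\end{proof}

\subsection{The Bessel--Plancherel formula}

\begin{thm}\label{thm: Plancherel}
For every $n\geq1$, the Bessel transform $\CB$ is a unitary isomorphism of $L^2(A_n)$ onto $L^2(\ST_n,\mu)$.
\end{thm}

\begin{proof}
Since $\CB$ is an isometry, it suffices to show that $\CB^*$ is injective. Let $f\in C_c^\infty(G_n)$, and suppose first that $QM\in L^2$. By Lemma \ref{lem: packets}, $\CJ_M$ is a locally integrable function. We may therefore integrate over the big cell, and \eqref{eq: B*f} and \eqref{eq: contraction} give
\[
\langle f^\natural,M\rangle=\int_{G_n}f\,\ov{\CJ_M}\,dg=\int_{A_n}O_f\,\ov{\CJ_M^\circ}\,d^\times a=\langle\CB^*f^\natural,\CB^*M\rangle .
\]
By continuity, the two outer terms agree for all $M\in L^2$.

Suppose that $\CB^*M=0$. Then $M$ is orthogonal to every $f^\natural$. By \eqref{eq: positive}, $\int M(\sigma)\langle f_\sigma,f'_\sigma\rangle\,d\mu=0$ for all $f,f'$. The norm $\|f_\sigma\|$ is bounded in $\sigma$, by \eqref{eq: positive}, Proposition \ref{prop: bound} and Lemma \ref{lem: majorant} (2). So $(M(\sigma)f_\sigma)$ lies in the direct integral \eqref{eq: WP} and is orthogonal to a dense subspace. Hence it vanishes almost everywhere. Letting $f$ run through a countable dense set, we conclude that $M=0$.
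\end{proof}

\section{Three formulae for tempered representations}\label{sec: formulae}

Throughout this section $n\geq2$, and $\pi,\pi'\in\ST_n$.

\subsection{Convergence of the connection formula}

\begin{thm}\label{thm: mean}
For every $R\geq1$, the integral in \eqref{eq: main1}, restricted to $Q(\sigma)\leq R$, converges absolutely for almost all $a\in A_{n-1}$. As $R\to\infty$ it tends to $j_\pi(1,a)$ in $L^2(A_{n-1},\|\det a\|^{-s}d^\times a)$, for every $0<s<1/n$.
\end{thm}

\begin{proof}
Let $b=\frac12(1-s)$, and let $M$ be the restriction of $M_{\pi,b}$ to $\{Q\leq R\}$. By \eqref{eq: packet} and \eqref{eq: twist}, the truncated integral converges absolutely almost everywhere and equals $\|\det a\|^{s/2}\CB^*M(a)$. By Proposition \ref{prop: Barnes}, $M$ tends to $M_{\pi,b}$ in $L^2$. Finally, \eqref{eq: S = JM} and \eqref{eq: S and j} give
\begin{equation}\label{eq: final}
\CB^*M_{\pi,b}(a)=\|\det a\|^{-s/2}j_\pi(1,a).\qedhere
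\end{equation}
\end{proof}

\subsection{The Weber--Schafheitlin integral}

\begin{thm}\label{thm: WS}
For $0<\operatorname{Re}s<1/n$, the integral in \eqref{eq: main2} converges absolutely, and \eqref{eq: main2} holds.
\end{thm}

\begin{proof}
For real $s$, the integral equals $\langle\CB^*M_{\pi,b},\CB^*M_{\pi',b}\rangle$ by \eqref{eq: final}. By Theorem \ref{thm: Plancherel} in rank $n-1$, this is $\langle M_{\pi,b},M_{\pi',b}\rangle$, which is evaluated in Proposition \ref{prop: Barnes}. Both sides of \eqref{eq: main2} are holomorphic on the strip.
\end{proof}

\begin{cor}\label{cor: sharp}
Let $s>0$. The integral $\int|j_\pi(1,a)|^2\|\det a\|^{-s}d^\times a$ is finite if and only if $s<1/n$. In that range it is $\asymp_{n,s}C(\pi\times\wt\pi)^{s-1/2}$.
\end{cor}

\begin{proof}
The estimate follows from \eqref{eq: main2} and \eqref{eq: Stirling}. At $s=1/n$ the factor $\gamma(1-ns,1)$ vanishes, whereas $\gamma(1-s,\pi\times\wt\pi)$ does not. So the integral is unbounded as $s$ increases to $1/n$. It is a convex function of $s$, and therefore it is infinite for $s\geq1/n$.
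\end{proof}

\subsection{The kernel formula}

\begin{thm}\label{thm: kernel}
For every $W\in\CW(\pi)$ and every $g\in\Omega'_n$, the integral in \eqref{eq: main3} converges absolutely and equals $W(g)$.
\end{thm}

\begin{proof}
Put $m=n-1$ and $T(h)=S_\pi(h^{-1})$. We first prove that
\begin{equation}\label{eq: abs}
\int_{N_m\bs G_m}|T(h)W(h)|\,dh<\infty .
\end{equation}
For $a\in A_m$ put $L_0=0$ and $L_k=\log\|a_{m-k+1}\cdots a_m\|$, and let $t=\diag(1,a_m^{-1},\dots,a_1^{-1})$. By \eqref{eq: S and j}, $|T^\circ(a)|=e^{L_m/2}|j_\pi(t)|$. Moreover $\lambda_r(t)=\frac rnL_m-L_{r-1}$. With $P=\sum_kL_k^+$, this gives
\begin{equation}\label{eq: L}
\lambda^-(t)\leq P+L_m^-,\qquad L_k^-\leq\lambda^+(t)+L_m^-\quad(1\leq k\leq m).
\end{equation}

Let $c_1,\dots,c_m$ be any positive numbers. Put $a_{m+1}=1$. Then $\sum c_kL_k$ is a combination of the $\log\|a_r/a_{r+1}\|$, $r\leq m$, with positive coefficients. Hence \eqref{eq: gauge} gives $|W|\ll\Xi_\nu$ on $G_m$, where
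\[
\sum\nu_i\log\|a_i\|=\tfrac12L_m-\sum c_kL_k .
\]
This $\nu$ is strictly decreasing. Split $A_m$ according to the signs of the $L_k$. On each part apply Lemma \ref{lem: majorant} (1), with $c_k=2$ if $L_k\geq0$ and $c_k=\epsilon_1$ otherwise. By Proposition \ref{prop: bound} with $\epsilon=\frac14$, the contribution of a box to \eqref{eq: abs} is
\[
\ll\exp\Big(\tfrac14\lambda^-(t)-\eta\lambda^+(t)+L_m-2P+\epsilon_1\sum_kL_k^-\Big).
\]
For small $\epsilon_1$, \eqref{eq: L} shows that this exponent is at most $-\frac12(P+L_m^-+\eta\lambda^+(t))$, and then that it is at most $-c\sum|L_k|$ for some $c>0$. This proves \eqref{eq: abs}. The majorants apply uniformly to $R(x)W$ for $x$ in a compact set. So the integral
\[
I_W(x)=\int_{N_m\bs G_m}S_\pi(xh^{-1})W(h)\,dh
\]
converges absolutely and is continuous on $G_m$.

If $W|_{G_m}$ is compactly supported modulo $N_m$, then $I_W=W\circ\iota$ by Lemma \ref{lem: reproducing}. In general, choose smooth cut-off functions $0\leq\rho_l\leq1$ on $N_m\bs G_m$ which increase to $1$. Let $W_l\in\CW(\pi)$ restrict to $\rho_lW|_{G_m}$. Then $I_{W_l}\to I_W$ pointwise, by dominated convergence. On the other hand, $W|_{G_m}\mapsto W\circ\iota$ is an $L^2$-isometry, by \eqref{eq: FE1} with $b=0$. So $W_l\circ\iota\to W\circ\iota$ in $L^2$. Thus $I_W=W\circ\iota$ almost everywhere, and everywhere by continuity.

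Finally, for $g=zu'\iota(x)u$, apply this identity to $R(u)W$ and use the equivariance of $\CJ_\pi$.
\end{proof}

\subsection{The rank-two and rank-three cases}

\begin{example}
For $n=2$, the set $\SX_1$ is a point, and \eqref{eq: main1} reads $j_\pi(1,a)=J_\pi(-1/a)$. Theorem {\rm\ref{thm: kernel}} is then the formula of \cite[\S 10]{Q1}. For the discrete series of $\GL_2(\BR)$ with $J_\pi(y)=2\pi i^{k+1}J_k(4\pi\sqrt y)$ on $y>0$, and $\pi'=\pi$, Theorem {\rm\ref{thm: WS}} reduces to the classical evaluation \cite[13.41]{Wat}
\[
\int_0^\infty J_k(x)^2x^{2s-1}dx=\frac{\Gamma(1-2s)\,\Gamma(k+s)}{2^{1-2s}\,\Gamma(1-s)^2\,\Gamma(k+1-s)} .
\]
\end{example}

\begin{example}
For $n=3$, substituting the rank-two formula into \eqref{eq: main1} gives
\[
j_\pi(1,a_1,a_2)=\int_{\SX_2}\omega_\sigma(a_1)\,J_{\pi\times\wt\sigma}\Big(-\frac1{a_1a_2}\Big)\,J_\sigma\Big(-\frac{a_1}{a_2}\Big)\,d\mu^\flat(\sigma).
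\]
This expression, by kernels of ranks six and two, is the one described in \cite[\S 1.2]{Q1}, written in our normalization.
\end{example}

\end{document}
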